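\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal H}
\newcommand{\Bd}{\mathbb B_d}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Cyclicity, outer functions, and logarithms]{Cyclicity, outer functions, and logarithms in Dirichlet-type spaces of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\HH_\gamma$, $0\le\gamma<1$, be the Dirichlet-type spaces on the unit ball of $\C^d$ that range from the Dirichlet space up to the Drury-Arveson space $\HH_1=H^2_d$. We characterize their cyclic vectors in every dimension: $f$ is cyclic if and only if $f$ is outer along analytic discs and $\log f$ lies in the Pick-Smirnov class. Nothing is assumed about the argument or the boundary regularity of $f$. The main step extends a theorem of Richter and Sundberg to several variables: there is $K=K(d,\gamma)$ such that a multiplier $f$ is outer exactly when $f^K$ and $f^{K+1}$ generate the same invariant subspace. In $H^2_d$ we obtain a corresponding characterization for functions with a logarithmic amount of extra smoothness.
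\end{abstract}
\maketitle

\section{Introduction}
Fix $d\ge1$ and let $\Bd$ be the unit ball of $\C^d$. For $\gamma>0$ let $\HH_\gamma$ be the space of analytic functions with reproducing kernel $(1-\la z,w\ra)^{-\gamma}$, and let $\HH_0$ be the Dirichlet space, with kernel $\sum_{k\ge0}\la z,w\ra^k/(k+1)$. Thus $\HH_1=H^2_d$ is the Drury-Arveson space, $\HH_d$ is the Hardy space, and the $\HH_s$ with $s>d$ are the standard weighted Bergman spaces. If $\HH$ is one of these spaces and $f\in\HH$, then $[f]$ denotes the closure of $\Mult(\HH)f$, and $f$ is cyclic when $[f]=\HH$.

For $0\le\gamma\le1$ the space $\HH=\HH_\gamma$ has a complete Pick kernel, so by \cite{AHMR1} it is contained in the algebra
$$N^+(\HH)=\{u/v:\ u,v\in\Mult(\HH),\ v\text{ cyclic}\}.$$

Brown and Shields \cite{BS} conjectured that the cyclic vectors in the Dirichlet space of the disc are the outer functions whose boundary zero set has capacity zero. Chen, Fang, and Guo \cite{CFG} have disproved this, and Malman \cite{Mal} has shown that it fails even for H\"older continuous functions. On the ball, the size of the zero set gives a necessary condition \cite{CH} and settles the case of polynomials \cite{Sam}.

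A criterion of a different kind is due to Aleman, Perfekt, Richter, Sundberg, and Sunkes \cite{APRSS2}: a zero-free function \emph{with bounded argument} is cyclic if and only if $\log f\in N^+(\HH)$. They asked whether the hypothesis on the argument can be relaxed. For harmonically weighted Dirichlet spaces of the disc, Aleman and Richter \cite{AR} proved that outer functions with $\log f\in N^+$ are cyclic. In several variables there is no inner-outer factorization, and the recent work of Datta and Richter \cite{DR} still assumes a bounded argument.

We remove this hypothesis for all $\gamma<1$ and all $d$. Call a zero-free analytic function $f$ on $\Bd$ \emph{outer} if
\begin{equation}\label{outer}
\lim_{L\to\infty}\ \sup_\Delta\int_0^{2\pi}\log^+\frac{e^{-L}}{|f(\Delta(e^{it}))|}\,\frac{dt}{2\pi}=0,
\end{equation}
where $\Delta$ runs over the analytic maps from a neighborhood of the closed unit disc into $\Bd$ with $\Delta(0)=0$. For $d=1$ and $f\in H^2$ this is the classical notion.

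\begin{theorem}\label{main}
Let $0\le\gamma<1$, and let $f\in\HH_\gamma$ be zero-free. The following are equivalent:
\begin{enumerate}
\item $f$ is cyclic in $\HH_\gamma$,
\item $f$ is outer and $\log f\in N^+(\HH_\gamma)$,
\item $f$ is cyclic in $\HH_s$ for some $s\ge d$, and $\log f\in N^+(\HH_\gamma)$.
\end{enumerate}
\end{theorem}

As in \cite{APRSS2}, the logarithm may be iterated. Put $G_1(z)=z$ and $G_{k+1}=\log(1+G_k)$ on the right half plane.

\begin{corollary}\label{iter}
Let $0\le\gamma<1$, and let $f\in\HH_\gamma$ be outer and nonconstant with $\|f\|_\infty\le1$. Then $f$ is cyclic if and only if $G_k\circ\log(1/f)\in N^+(\HH_\gamma)$ for one, or equivalently for every, $k\in\N$. In particular, $f$ is cyclic if one of these functions belongs to $\HH_\gamma$.
\end{corollary}

Most of the work goes into the next theorem. Richter and Sundberg \cite[Theorem 4.3]{RS} showed that $[f]=[f^2]$ for outer multipliers of the Dirichlet space of the disc. The classes of multipliers with $[f^m]=[f^{m+1}]$ were introduced in \cite{APRSS1} in search of a version of this on the ball. There it was shown that polynomials without zeros in $\Bd$ belong to one of them, and the question whether outer functions do was raised for $H^2_d$ as a weak form of the Brown-Shields conjecture. For $\gamma<1$ the answer is complete.

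\begin{theorem}\label{powers}
Let $0\le\gamma<1$. There is $K=K(d,\gamma)$ such that the following are equivalent for every zero-free $f\in\Mult(\HH_\gamma)$:
\begin{enumerate}
\item $f$ is outer,
\item $f$ is cyclic in $\HH_s$ for some $s\ge d$,
\item $[f^m]=[f^{m+1}]$ in $\HH_\gamma$ for some integer $m\ge0$,
\item $[f^K]=[f^{K+1}]$ in $\HH_\gamma$.
\end{enumerate}
\end{theorem}

At the endpoint $\gamma=1$, condition (3) of Theorem \ref{main} no longer implies cyclicity; see Section \ref{examples}. We do not characterize all cyclic vectors of $H^2_d$, but we come within a logarithmic margin of it. Write $f=\sum f_k$ for the homogeneous expansion of $f$.

\begin{theorem}\label{DA}
Let $f\in H^2_d$ be zero-free, and suppose that
\begin{equation}\label{logsmooth}
\sum_{k}\bigl(\log(k+e)\bigr)^\alpha\|f_k\|^2_{H^2_d}<\infty\quad\text{for every }\alpha>0.
\end{equation}
Then $f$ is cyclic in $H^2_d$ if and only if $\log f\in N^+(H^2_d)$ and there are $h_j\in H^\infty(\Bd)$ such that $h_jf\to1$ pointwise and boundedly.
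\end{theorem}

All three theorems rest on the following fact. If $g\perp[f^m]$, then after multiplication by a fixed power of $f$ and a cyclic weight, the functional $\la\cdot,g\ra$ is given by a finite measure in the open ball. The power of $f$ does not depend on $m$. We construct the measure from the weighted integral formulas of Berndtsson and Andersson \cite{BA}, in the spirit of the division formulas of \cite{Ber,And}. The Pick property supplies local solutions of the division problem with uniform bounds.

Section 2 fixes notation and states the results we quote. Section 3 treats outer functions and logarithms, and Section 4 contains the Besov space estimates. The measure is constructed in Section 5, the main results are proved in Section 6, and Section 7 has examples.

\section{Preliminaries}
\subsection{Definitions}
Let $V$ and $\sigma$ be normalized Lebesgue measure on the ball and on the sphere, and set $\ell(z)=1-|z|^2$ and $d\lambda=\ell^{-d-1}dV$. For every $\gamma\ge0$,
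\begin{equation}\label{norm}
\|f\|^2_{\HH_\gamma}\approx\sum_k(k+1)^{1-\gamma}\|f_k\|^2_{H^2_d}\approx\sum_k(k+1)^{d-\gamma}\|f_k\|^2_{L^2(\sigma)}.
\end{equation}
Unless stated otherwise, $\HH=\HH_\gamma$ with $0\le\gamma\le1$, and $\|\cdot\|$ and $\|\cdot\|_M$ are its norm and its multiplier norm. Let $R$ be the radial derivative and $d\omega=\ell^{2d+\gamma}d\lambda=\ell^{d+\gamma-1}dV$. Let $B^i_\omega$ be the space of analytic $f$ with $R^if\in L^2(\omega)$. Then $\HH=B^d_\omega$, and $\|f\|^2\approx|f(0)|^2+\int|R^df|^2d\omega$.

Invariant subspaces are closed and invariant under all multipliers. Polynomial multiples of $f$ are dense in $[f]$, as one sees with Fej\'er means. If $x$ and $v$ are multipliers and $v$ is cyclic, then $[vx]=[x]$.

For $w\in\Bd$ let $P_w$ be the orthogonal projection onto $\C w$, and put
$$a_w(z)=\frac{\ell(w)}{1-\la z,w\ra},\qquad \Lambda_w=\ell(w)P_w+\ell(w)^{1/2}(I-P_w).$$
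Then $|a_w|\le2$ and $\det\Lambda_w=\ell(w)^{(d+1)/2}$. Up to normalization, $|\Lambda_w^{-1}\xi|$ is the length of $\xi$ in the Bergman metric at $w$. The involution $\Phi_w$ of the ball that exchanges $0$ and $w$ satisfies
\begin{equation}\label{Phi}
\Phi_w(z)=a_w(z)\Lambda_w^{-1}(w-z),\qquad 1-\la\Phi_w(z),w\ra=a_w(z),
\end{equation}
see \cite[Section 2.2]{Rud}. We write $\tau(z,w)=1-|\Phi_w(z)|^2=|a_w(z)a_z(w)|$.

The layers $A_j=\{2^{-j-1}\le\ell\le2^{1-j}\}$, $j\ge1$, cover $\Bd$. By \cite[Proposition 1.4.10]{Rud},
\begin{equation}\label{layer}
\int_{A_j}|a_w(z)|^{d+1}d\lambda(w)\lesssim\frac{2^{-j}}{2^{-j}+\ell(z)}.
\end{equation}
For a finite positive measure $\nu$ on $\Bd$ put $E_\nu(w)=\int|a_w|^{d+1}d\nu$. Then
\begin{equation}\label{layer2}
\int_{A_j}E_\nu\,d\lambda\lesssim\int\frac{2^{-j}}{2^{-j}+\ell}\,d\nu\longrightarrow0\qquad(j\to\infty).
\end{equation}
Implied constants never depend on points of the ball or on $j$.

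\subsection{Results from the literature}
\begin{theorem}[{\cite[Theorem 1.1]{AHMR2}}]\label{factor}
In a space with a complete Pick kernel normalized at $0$, every $f$ with $\|f\|\le1$ has the form $\varphi/(1-\psi)$, where $\varphi,\psi$ are multipliers, $\psi(0)=0$, and $\|\varphi h\|^2+\|\psi h\|^2\le\|h\|^2$ for all $h$.
\end{theorem}

The following statements can all be found in Sections 2--5 of \cite{APRSS2}. Several of them go back to \cite{AHMR1,AHMR3,APRSS1}.

\begin{lemma}\label{known} Let $u,v,\psi$ be multipliers of $\HH$.

(a) If $\|\psi\|_M\le1$ and $\psi\ne1$, then $1-\psi$ is cyclic and $\log(1-\psi)\in N^+(\HH)$.

(b) If $v$ is cyclic and $u/v\in\HH$, then $[u/v]=[u]$.

(c) If $u\in[v]$, then there are multipliers $h_j$ with $h_jv\to u$ pointwise and $\|h_jv\|_M\le\|u\|_M$.

(d) If $v$ is cyclic and $|v|\le|u|$, then $u$ is cyclic.

(e) For $1\le i\le d$ and analytic $\varphi$,
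$$\|\varphi\|_{\Mult(B^i_\omega)}\approx\|\varphi\|_{\Mult(B^{i-1}_\omega)}+\|R\varphi\|_{\Mult(B^i_\omega,B^{i-1}_\omega)}.$$

(f) There are $N\in\N$ and $C$, depending only on $\HH$, such that $\re(u/v)\ge0$ implies $\|v^Ne^{-u/v}\|_M\le C(\|u\|_M+\|v\|_M)^N$.

(g) If $F$ is analytic, $\re F>0$, and $\log(1+F)\in N^+(\HH)$, then $F\in N^+(\HH)$.
\end{lemma}

We also need the solution of Gleason's problem for multipliers.

\begin{lemma}\label{gleason}
If $\phi\in\Mult(\HH)$ and $\phi(0)=0$, then $\phi=\sum z_iH_i$ with $\|H_i\|_M\le\|\phi\|_M$.
\end{lemma}

Indeed, the Taylor coefficients of the kernel are nonincreasing, so $\sum M_{z_i}M_{z_i}^*$ dominates the projection onto the functions that vanish at $0$. Hence $M_\phi M_\phi^*\le\|\phi\|_M^2\sum M_{z_i}M_{z_i}^*$, and Leech's theorem for complete Pick kernels \cite[Theorem 8.57]{AM} applies.

Part (a) of the next theorem is due to Poletsky \cite{Pol}. Part (b) is a case of the Ohsawa-Takegoshi theorem with the optimal constant \cite{Blo,GZ,BL}.

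\begin{theorem}\label{psh}
(a) Let $\phi$ be upper semicontinuous on $\Bd$. The value at $0$ of its largest plurisubharmonic minorant is $\inf_\Delta\int_0^{2\pi}\phi(\Delta(e^{it}))\frac{dt}{2\pi}$, with $\Delta$ as in \eqref{outer}.

(b) If $\psi$ is plurisubharmonic on $\Bd$ and $\psi(0)>-\infty$, then there is an analytic $h$ with $h(0)=1$ and $\int|h|^2e^{-\psi}dV\le e^{-\psi(0)}$.
\end{theorem}

\section{Outer functions and logarithms}
Apply Theorem \ref{psh}(a) to $\min(0,\log|f|+L)$. It shows that a zero-free $f$ is outer if and only if for every $\varepsilon>0$ there is a plurisubharmonic $\psi$ with
\begin{equation}\label{outer2}
\psi\le0,\qquad\psi(0)>-\varepsilon,\qquad\sup(\psi-\log|f|)<\infty.
\end{equation}
Hence products and positive powers of outer functions are outer. Also, if $f$ is outer and $|f|\le C|g|$, then $g$ is outer.

\begin{lemma}\label{easy}
Let $f\in\Mult(\HH)$ be zero-free.

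(a) If $[f^m]=[f^{m+1}]$ for some $m\ge0$, then $f$ is outer.

(b) If $f$ is outer, then it is cyclic in the Bergman space $\HH_{d+1}$.
\end{lemma}
\begin{proof}
(a) We may assume $\|f\|_M\le1$. For every $k>m$ we have $f^m\in[f^k]$. By Lemma \ref{known}(c) there are multipliers $h_j$ with $|h_jf^k|\le1$ and $h_jf^k\to f^m$ pointwise. The functions $\frac1k\log|h_jf^k|$ satisfy the first and third conditions in \eqref{outer2}. Their values at $0$ tend to $\frac mk\log|f(0)|$, which is close to $0$ for large $k$.

(b) Let $\psi$ satisfy \eqref{outer2}, and apply Theorem \ref{psh}(b) to $2\psi$. The resulting $h$ has $h/f\in\HH_{d+1}$, so it lies in the closure of the polynomial multiples of $f$ in $\HH_{d+1}$. Moreover $\int|h-1|^2dV=\int|h|^2dV-1\le e^{2\varepsilon}-1$.
\end{proof}

\begin{lemma}\label{reduce}
Let $f=\varphi/(1-\psi)\in\HH$ be zero-free, with $\varphi,\psi$ as in Theorem \ref{factor}. Each of the following properties holds for $f$ if and only if it holds for $\varphi$: being cyclic in $\HH$, being cyclic in $\HH_s$ for a given $s\ge d$, being outer, and having a logarithm in $N^+(\HH)$.
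\end{lemma}
\begin{proof}
By Lemma \ref{known}(a),(b) we have $[f]=[\varphi]$, and $\HH\subseteq\HH_s$ continuously. This handles the first two properties. The third follows because $1-\psi$ is outer by Lemma \ref{easy}(a) and $|\varphi|\le2|f|$. The fourth follows from Lemma \ref{known}(a).
\end{proof}

\begin{lemma}\label{log}
If $f$ is cyclic in $\HH$, then $\log f\in N^+(\HH)$.
\end{lemma}
\begin{proof}
We may assume that $f$ is a contractive multiplier, so that $F=\log(1/f)$ has nonnegative real part. Since $Rf^t=tf^{t-1}Rf$, Lemma \ref{known}(e) and induction on $i$ give $\|f^t\|_{\Mult(B^i_\omega)}\lesssim(1+t)^i$ for real $t\ge i$. Therefore
$$r_c=\frac{f^d}{c+F}=\int_0^\infty e^{-ct}f^{d+t}\,dt$$
is a multiplier for $c\ge1$, and $\|cr_c\|_M$ is bounded. We have
$$f^dr_c=r_1\bigl(f^d-(c-1)r_c\bigr)\in[r_1],$$
and $cf^dr_c\to f^{2d}$ weakly as $c\to\infty$. So $r_1$ is cyclic, and $1+F=f^d/r_1\in N^+(\HH)$.
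\end{proof}

For the converse we will let an exponent tend to $0$, a device that is also used in \cite{DR}.

\begin{lemma}\label{semigroup}
Let $\varphi$ be a zero-free contractive multiplier with $\log(1/\varphi)=u_0/v_0$, where $u_0,v_0$ are multipliers and $v_0$ is cyclic. Let $N$ be as in Lemma \ref{known}(f), and put $\varphi_m=v_0^N\varphi^{1/m}$. Then $\varphi_m$ is a multiplier and $\varphi_m^m\in[\varphi]$. If there is $K$ such that $\varphi_m^K\in[\varphi]$ for all large $m$, then $\varphi$ is cyclic.
\end{lemma}
\begin{proof}
By Lemma \ref{known}(f) the norms $\|\varphi_m\|_M$ are bounded, and $\varphi_m^m=v_0^{Nm}\varphi$. Hence $\varphi_m^K$ converges weakly to the cyclic function $v_0^{NK}$.
\end{proof}

\section{Lemmas about weighted Besov spaces}
In this section and the next we assume $0<\gamma\le1$. Let $k_w$ be the kernel of $\HH$ and let
$$\hat k_w=k_w/\|k_w\|=\ell(w)^{-\gamma/2}a_w^\gamma.$$
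The operator $U_wx=\hat k_w\cdot(x\circ\Phi_w)$ is a unitary involution. Hence composition with $\Phi_w$ preserves multiplier norms. In particular, the coordinates of $\Phi_w$ are multipliers with bounded norms. Since $\|\la z,w\ra^k\|_M\lesssim(k+1)^{1/2}$, the binomial series gives
\begin{equation}\label{abound}
\|a_w^t\|_M=\|(1-\la z,w\ra)^t\|_M\le C_t\qquad(t\ge1).
\end{equation}

For an invariant subspace $J$ and $b\in\N$ define
$$\eta_b(w,J)=\dist(a_w^b\hat k_w,J).$$
This is a bounded continuous function of $w$. Where it is small, $J$ contains a multiplier of controlled norm that is close to $1$ at $w$.

\begin{lemma}\label{local}
There is $C=C(d,\gamma,b)$ such that for all $J$ and $w$ there is a multiplier $\chi\in J$ with $\|\chi\|_M\le C$ and
$$|\chi(w)-1|\le\|(\chi-a_w^b)\hat k_w\|\le C\eta_b(w,J).$$
\end{lemma}
\begin{proof}
The first inequality holds because $x(w)=\la x\hat k_w,\hat k_w\ra$ for multipliers $x$, and $a_w(w)=1$.

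Let $J'=U_wJ$, $x=(1-\la z,w\ra)^b$, and $\eta=\eta_b(w,J)=\dist(x,J')$. It is enough to find a multiplier $\chi'\in J'$ with $\|\chi'\|_M\le C$ and $\|\chi'-x\|\le C\eta$. Then $\chi=\chi'\circ\Phi_w$ works, since $1/\hat k_w$ is a multiplier. If $\eta\ge1/2$, take $\chi'=0$.

Otherwise let $y$ be the projection of $x$ onto $J'^\perp$, so that $\|y\|=\eta$. Use Theorem \ref{factor} to write $Y=(1+y)/\|1+y\|$ as $\varphi/(1-\psi)$. Since $\varphi(0)=Y(0)$,
$$\|\psi\|^2\le1-|Y(0)|^2=\frac{\|y-y(0)\|^2}{\|1+y\|^2}\le4\eta^2.$$
The function $(1-\psi)y=\|1+y\|\varphi-(1-\psi)$ is a multiplier of norm at most $4$. So $\chi'=(1-\psi)(x-y)\in J'$ has bounded multiplier norm, and $\|\chi'-x\|\le\|x\|_M\|\psi\|+2\|y\|\lesssim\eta$.
\end{proof}

For a multiplier $f$ put
$$D_f=\ell^d\sum_{i=0}^d|R^if|,\qquad d\nu_f=D_f^2\,\ell^\gamma d\lambda,\qquad E_f=E_{\nu_f}.$$
The function $D_f$ is bounded by Cauchy's estimates. The identity $xR^if=\sum_k(-1)^k\binom ikR^{i-k}(fR^kx)$ and Lemma \ref{known}(e) show that $\nu_f$ is a Carleson measure:
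\begin{equation}\label{carleson}
\int|x|^2d\nu_f\lesssim\|x\|^2\qquad(x\in\HH).
\end{equation}
From now on we fix
$$n=2d+4,\qquad b_0=3n(d+1).$$

\begin{lemma}\label{osc}
If $f$ is a multiplier and $b\ge b_0$ is real, then
$$\|(f-f(w))^na_w^b\|^2\lesssim E_f(w).$$
\end{lemma}
\begin{proof}
We first prove that
\begin{equation}\label{pointwise}
|f(z)-f(w)|^{2n}\lesssim\tau(z,w)^{-2n(d+1)}\ell(w)^{-\gamma}E_f(w).
\end{equation}
Checking on homogeneous polynomials, one finds
$$f(z)=\frac1{d!}\int\ell(\zeta)^d\,\bigl[(R+d+1)\cdots(R+2d)f\bigr](\zeta)\,a_\zeta(z)^{d+1}d\lambda(\zeta).$$
With $x=\Phi_w(z)$ and $\xi=\Phi_w(\zeta)$, \cite[Theorem 2.2.2]{Rud} gives
$$\frac{a_\zeta(z)}{a_\zeta(w)}=\frac{1-\la x,w\ra}{1-\la x,\xi\ra}=1+\frac{\la x,\xi-w\ra}{1-\la x,\xi\ra}.$$
Here $|1-\la x,\xi\ra|\ge\tau(z,w)/2$ and $|\xi-w|^2\le2|1-\la\xi,w\ra|=2|a_w(\zeta)|$. Hence
$$|a_\zeta(z)^{d+1}-a_\zeta(w)^{d+1}|\lesssim\tau(z,w)^{-d-1}\,\tau(\zeta,w)^{1/4}\,|a_w(\zeta)|^{1/4}|a_\zeta(w)|^{d+3/4}.$$
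The product of the last two factors is bounded, and so is its integral against $d\lambda(\zeta)$, by \cite[Proposition 1.4.10]{Rud}. H\"older's inequality and the boundedness of $D_f$ now give
$$|f(z)-f(w)|^{2n}\lesssim\tau(z,w)^{-2n(d+1)}\int D_f(\zeta)^2\,\tau(\zeta,w)^{d+2}\,d\lambda(\zeta).$$
Since $\tau(\zeta,w)\le\min\{1,\,2|a_w(\zeta)|,\,4\ell(\zeta)/\ell(w)\}$, we get \eqref{pointwise}.

Now let $t=\ell(w)/4$ and $T_rf(z)=f(e^{-r}z)$. Split $f=f'+f''$, where $f''=(I-T_t)^df$. Both parts have multiplier norm $\lesssim\|f\|_M$. So it suffices to estimate the norms of $x=(f'-f(w))^na_w^b$ and of $f''a_w^b$.

The function $f'$ is a fixed linear combination of $T_tf,\dots,T_{dt}f$ whose coefficients sum to $1$. Also $|w|\le e^{-2t}$. For $|z|\le e^{t/2}$ and $1\le i\le d$, the point $z'=e^{-it}z$ satisfies $\ell(z')\gtrsim\ell(w)$ and $|a_w(z')|\approx|a_w(z)|\lesssim1$. Thus $\tau(z',w)\gtrsim|a_w(z)|^2$, and \eqref{pointwise} yields
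$$|x(z)|^2\lesssim\ell(w)^{-\gamma}E_f(w)\,|a_w(z)|^{d+1}\qquad(|z|\le e^{t/2}).$$
By \eqref{norm} and the inequality $(k+1)^{d-\gamma}\lesssim t^{\gamma-d}e^{kt}$,
$$\|x\|^2\lesssim t^{\gamma-d}\int|x(e^{t/2}\zeta)|^2d\sigma(\zeta)\lesssim t^{-d}E_f(w)\int|a_w(e^{t/2}\zeta)|^{d+1}d\sigma(\zeta)\lesssim E_f(w).$$

For the other part, note that $f''(0)=0$, that $|R^{d-i}a_w^b|\lesssim t^{i-d}|a_w|^b$, and that
$$R^if''=(I-T_t)^i\int_{[0,t]^{d-i}}T_{r_1+\dots+r_{d-i}}R^df\;dr_1\cdots dr_{d-i}.$$
By the Leibniz rule and Minkowski's inequality,
$$\|f''a_w^b\|^2\lesssim\sup_{0\le r\le d\cdot t}\int|R^df(e^{-r}z)|^2|a_w(z)|^{2b}\ell(z)^{d+\gamma-1}dV(z).$$
Substitute $z'=e^{-r}z$. Since $\ell(z)\le\ell(z')$ and $|a_w(z)|\approx|a_w(z')|$, the integral is $\lesssim\int|a_w|^{2b}d\nu_f\lesssim E_f(w)$.
\end{proof}

In the next lemma it is essential that the power of $f$ on the left does not depend on $m$.

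\begin{lemma}\label{distance}
If $f$ is a multiplier, $m\in\N$, and $J$ is an invariant subspace that contains $f^m$, then
$$|f(w)|^{2n}\,\eta_{mb_0}(w,J)^2\,\ell(w)^\gamma\lesssim E_f(w).$$
\end{lemma}
\begin{proof}
The function $(f-f(w))^n-(-f(w))^n$ is a multiplier multiple of $f$. So Lemma \ref{osc}, with $b=b_0+\gamma$, gives
$$|f(w)|^{2n}\eta_{b_0}(w,[f])^2\ell(w)^\gamma\lesssim E_f(w).$$
Let $\chi\in[f]$ be the multiplier from Lemma \ref{local} with $b=b_0$. Then $\chi^m\in[f^m]\subseteq J$. Moreover $\chi^m-a_w^{mb_0}$ equals $\chi-a_w^{b_0}$ times a multiplier of bounded norm. Hence $\eta_{mb_0}(w,J)\lesssim\eta_{b_0}(w,[f])$.
\end{proof}

The following is an energy estimate of Wolff type.

\begin{lemma}\label{energy}
If $0<\gamma<1$ and $f$ is a multiplier, then $\int E_f^2\,\ell^{-\gamma}d\lambda<\infty$.
\end{lemma}
\begin{proof}
Fix $z,\zeta$ and let $\delta=|1-\la z,\zeta\ra|$. By the triangle inequality \cite[Proposition 5.1.2]{Rud}, the smaller of $|a_w(z)|$ and $|a_w(\zeta)|$ is at most $\min(2,4\ell(w)/\delta)$. So \eqref{layer} gives
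$$\int|a_w(z)a_w(\zeta)|^{d+1}\ell(w)^{-\gamma}d\lambda(w)\lesssim\sum_j2^{j\gamma}\min(1,2^{-j}/\delta)^{d+1}\lesssim\delta^{-\gamma}.$$
Since $\gamma<1$, we have $\delta^{-\gamma}=|k_\zeta(z)|\lesssim\re k_\zeta(z)$. It therefore remains to bound $\iint\re k_\zeta(z)\,d\nu_fd\nu_f$. Over $r\Bd\times r\Bd$ this integral equals $\|\int_{r\Bd}k_\zeta\,d\nu_f(\zeta)\|^2$. That is the squared norm of the functional $x\mapsto\int_{r\Bd}x\,d\nu_f$, which is bounded uniformly in $r<1$ by \eqref{carleson}.
\end{proof}

\begin{lemma}\label{adjoint}
Let $p\ge2d+1$ be real and let $g\in\HH$.

(a) $\int_{A_j}\|M_{a_w^p}^*g\|^2d\lambda(w)\to0$ as $j\to\infty$.

(b) For every finite positive measure $\nu$ on $\Bd$ there is a cyclic multiplier $v$, independent of $g$, such that
$$\int\|M_{a_w^p}^*M_v^*g\|^2\,\ell(w)^{-\gamma}d\nu(w)\lesssim\|g\|^2.$$
\end{lemma}
\begin{proof}
(a) There are $c\in\C$ and $G\in L^2(\omega)$ with $\la y,g\ra=cy(0)+\int(R^dy)G\,d\omega$ for all $y\in\HH$. The expression $a_w^{-t}R^d(a_w^tx)$ is a polynomial of degree at most $d$ in $t$. Lagrange interpolation at $t=0,\dots,d$ gives
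$$|R^d(a_w^px)|\lesssim|a_w|^{p-d}\sum_{t=0}^d|R^d(a_w^tx)|.$$
By \eqref{abound} and the Cauchy-Schwarz inequality, $|\la a_w^px,g\ra|^2\lesssim\|x\|^2E_{\nu}(w)$, where $\nu=|c|^2\delta_0+|G|^2\omega$. Now use \eqref{layer2}.

(b) By the Pick property $M_{k_w}=(I-B)^{-1}$, where $\|B\|^2\le1-\ell(w)^\gamma$. Hence
$$2\re M_{k_w}-I=(I-B)^{-1}(I-BB^*)(I-B^*)^{-1}\ge M_{\hat k_w}M_{\hat k_w}^*.$$
Let $W_r=\int_{r\Bd}k_w\,d\nu(w)$. Then $\re M_{W_r}\ge0$, so $v_r=1/(1+W_r)$ and $1-v_r$ are contractive multipliers. Also $M_{v_r}(2\re M_{W_r})M_{v_r}^*\le I$. For $r'\le r<1$ this gives
$$\int_{r'\Bd}\|M_{\hat k_w}^*M_{v_r}^*g\|^2d\nu(w)\le\|g\|^2.$$
As $r\to1$, the $v_r$ converge pointwise to a zero-free multiplier $v$, and $M_{v_r}^*\to M_v^*$ strongly. Since $\|1-v\|_M\le1$, the function $v$ is cyclic. Let $r\to1$ and then $r'\to1$. Finally use $a_w^p=\ell(w)^{\gamma/2}\hat k_wa_w^{p-\gamma}$ and \eqref{abound}.
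\end{proof}

\section{Representing functionals by measures}
\begin{theorem}\label{rep}
Let $0<\gamma\le1$ and $b\in\N$. There is $\varepsilon_0>0$ with the following property. Let $J$ be an invariant subspace, $\eta=\eta_b(\cdot,J)$, and $\Omega=\{w:\eta(w)>\varepsilon_0\}$. Suppose that a multiplier $u$ satisfies
\begin{equation}\label{hyp}
\sup_j\int_{A_j}|u|^2\eta^2\ell^\gamma d\lambda<\infty\qquad\text{and}\qquad\int_\Omega|u|\,\ell^\gamma d\lambda<\infty.
\end{equation}
Then there is a cyclic multiplier $v$ such that for every $g\perp J$ there is a finite complex measure $\mu$ on $\Omega$ with
$$\la vuh,g\ra=\int h\,d\mu\qquad\text{for all }h\in\Mult(\HH).$$
\end{theorem}

\begin{proof}
We write $\xi\cdot\zeta=\sum\xi_i\zeta_i$. Functions of $(z,w)$ are regarded as functions of $w$ whose values are multipliers in the variable $z$.

\emph{Step 1: local solutions.} By Lemma \ref{local} we can choose $\varepsilon_0$ so that whenever $\eta(y)\le\varepsilon_0$, there is a multiplier $\phi^y\in J$ with $\phi^y(y)=1$ and $\|\phi^y\|_M\le C$. Apply Lemma \ref{gleason} to $1-\phi^y\circ\Phi_y$ and compose with $\Phi_y$. By \eqref{Phi} we obtain a vector $H^y$ of multipliers, with norms bounded independently of $y$, such that
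$$1-\phi^y(z)=H^y(z)\cdot\Lambda_y^{-1}(y-z).$$
Put $e^y_w=1+H^y\cdot\Lambda_y^{-1}(w-y)$. Choose $\varepsilon>0$ so small that $\frac12\le\ell(w)/\ell(y)\le2$ and $\|\Lambda_y^{-1}\Lambda_w\|\le2$ for all $y,w$ at Bergman distance at most $4\varepsilon$. We also require $\|e^y_w-1\|_M\le\frac12$ for such pairs when $\eta(y)\le\varepsilon_0$. Define
$$Q^0(z,w)=\frac{\bar w}{1-\la z,w\ra},\qquad Q^y(z,w)=\frac{a_w(z)}{e^y_w(z)}\,(\Lambda_y^{-1})^TH^y(z),$$
the second for $w$ within distance $4\varepsilon$ of $y$. (The superscript in $Q^0$ is only a label.) Then
\begin{equation}\label{Q}
1-Q^0\cdot(w-z)=a_w,\qquad Q^y\cdot(w-z)=a_w\,(1-\phi^y/e^y_w).
\end{equation}

Take a maximal $\varepsilon$-separated set $\{w_i\}$ in the Bergman metric. The balls $B_i$ with center $w_i$ and radius $2\varepsilon$ have bounded overlap. They carry a smooth partition of unity $\{\rho_i\}$ whose gradients are uniformly bounded in the Bergman metric. Call $i$ \emph{good} if $B_i$ contains a point $y_i$ with $\eta(y_i)\le\varepsilon_0$. Put
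$$Q=Q^0+\sum_{i\text{ good}}\rho_i(w)Q^{y_i},\qquad\theta=1-\sum_{i\text{ good}}\rho_i.$$
If $\theta(w)\ne0$, then $w$ lies in a ball $B_i$ with $i$ not good, and so $w\in\Omega$.

Define $Q_j$ and $\theta_j$ in the same way, but using only the finitely many good $i$ with $\ell(w_i)\ge2^{-j}$. Then $Q_j=Q$ and $\theta_j=\theta$ where $\ell>2^{1-j}$, and $Q_j=Q^0$ where $\ell<2^{-j-1}$. By \eqref{Q},
\begin{equation}\label{modJ}
1-Q_j\cdot(w-z)=\theta_j(w)a_w+(\text{a multiplier that belongs to }J).
\end{equation}

\emph{Step 2: a uniform bound.} Let $\bar\partial Q$ be the matrix of derivatives of $Q$ with respect to $\bar w$. Put $X_w=\ell(w)^{d+1}\det\bar\partial Q$ and $X_{j,w}=\ell(w)^{d+1}\det\bar\partial Q_j$. We claim that
\begin{equation}\label{X}
\|X_w\|_M\lesssim1,\qquad\|X_{j,w}\|_M\lesssim1.
\end{equation}
Fix $w$ and a unit vector $\xi$. Write $\Lambda=\Lambda_w$ and $\ell=\ell(w)$, and let $\bar\partial_\xi$ be the antiholomorphic derivative at $w$ in the direction $\Lambda\xi$. Since $|\det\Lambda|^2=\ell^{d+1}$, it suffices to bound the multiplier norms of the entries of $\Lambda^T\bar\partial_\xi Q$ and $\Lambda^T\bar\partial_\xi Q_j$.

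We have $\Lambda w=\ell w$ and $\|\Lambda^2\|\le\ell$. By \eqref{Phi}, the function
$$\kappa=\frac{\la z,\Lambda\xi\ra}{1-\la z,w\ra}=\la w,\xi\ra a_w-\la\Phi_w(z),\ell^{-1}\Lambda^2\xi\ra$$
has bounded multiplier norm. Hence so do
$$\bar\partial_\xi a_w=a_w\bigl(\kappa-\la w,\xi\ra\bigr)\qquad\text{and}\qquad\Lambda^T\bar\partial_\xi Q^0=a_w\bigl(\ell^{-1}\overline{\Lambda^2\xi}+\kappa\bar w\bigr).$$
Since $e^y_w$ is holomorphic in $w$, we have for $y=y_i$
$$\Lambda^T\bar\partial_\xi(\rho_iQ^y)=\bar\partial_\xi(\rho_ia_w)\,(e^y_w)^{-1}(\Lambda_y^{-1}\Lambda)^TH^y.$$
Each factor is bounded, and boundedly many $i$ contribute at $w$. This proves \eqref{X}.

\emph{Step 3: an integral formula.} Fix an integer $q$ with $p=q-b-\gamma\ge2d+1$, and let $c_q=\binom{q+d}d$. For $x\in\Mult(\HH)$ and $z\in\Bd$ we have the Berndtsson-Andersson formula
\begin{equation}\label{BA}
x(z)=c_q\int x(w)\bigl(1-Q_j\cdot(w-z)\bigr)^q\det\bar\partial Q_j\;dV(w).
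\end{equation}
Here is the short proof. Since $\det\bar\partial Q^0=(1-\la z,w\ra)^{-d-1}$, the formula with $Q^0$ in place of $Q_j$ is the weighted Bergman reproducing formula. Up to a constant, the integrand is the pullback under $w\mapsto(Q_j(z,w),w)$ of the form
$$x(w)\bigl(1-\zeta\cdot(w-z)\bigr)^q\,d\zeta_1\wedge\dots\wedge d\zeta_d\wedge dw_1\wedge\dots\wedge dw_d$$
on $\C^d\times\Bd$. This form is holomorphic of top degree, hence closed. As $Q_j=Q^0$ off a compact set, Stokes' theorem shows that the two integrals agree.

Let $S_jx$ be the contribution of $\{\ell<2^{-j-1}\}$ to \eqref{BA}. By rotation invariance $S_jx=\sum_ks_{j,k}x_k$, where $0\le s_{j,k}\le1$ and $s_{j,k}\to0$ as $j\to\infty$. Thus $\|S_jx\|\to0$. The rest of \eqref{BA} is the integral of a continuous $\HH$-valued function over a compact set. For $g\perp J$, it follows from \eqref{modJ} that
\begin{equation}\label{formula}
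\la x-S_jx,g\ra=c_q\int_{\ell>2^{1-j}}x\,\theta^q\la a_w^qX_w,g\ra\,d\lambda+c_q\int_{A_j}x\,\theta_j^q\la a_w^qX_{j,w},g\ra\,d\lambda.
\end{equation}
Now $a_w^q=\ell(w)^{\gamma/2}a_w^b\hat k_w\cdot a_w^p$, and $M_{a_w^p}^*g\perp J$. So for every multiplier $X$,
\begin{equation}\label{test}
|\la a_w^qX,g\ra|\le\|X\|_M\,\ell(w)^{\gamma/2}\eta(w)\,\|M_{a_w^p}^*g\|.
\end{equation}

\emph{Step 4: passing to the limit.} Let $v$ be given by Lemma \ref{adjoint}(b) for the finite measure $d\nu=1_\Omega|u|\ell^\gamma d\lambda$. Given $g\perp J$, apply \eqref{formula} to $x=uh$ and to $g'=M_v^*g$, which is also orthogonal to $J$. By \eqref{X} and \eqref{test}, the integral over $A_j$ is at most a constant times
$$\|h\|_\infty\Bigl(\int_{A_j}|u|^2\eta^2\ell^\gamma d\lambda\Bigr)^{1/2}\Bigl(\int_{A_j}\|M_{a_w^p}^*g'\|^2d\lambda\Bigr)^{1/2}.$$
This tends to $0$ by \eqref{hyp} and Lemma \ref{adjoint}(a). The measure
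$$d\mu=c_q\,u\,\theta^q\la a_w^qX_w,g'\ra\,d\lambda$$
lives on $\Omega$. It is finite, because \eqref{test} and Lemma \ref{adjoint}(b) give
$$|\mu|(\Omega)\lesssim\int\ell^{-\gamma/2}\|M_{a_w^p}^*g'\|\,d\nu\lesssim\nu(\Bd)^{1/2}\|g\|.$$
Letting $j\to\infty$ in \eqref{formula}, we obtain $\la vuh,g\ra=\la uh,g'\ra=\int h\,d\mu$.
\end{proof}

\section{Proofs of the main results}
\begin{lemma}\label{key}
Let $0\le\gamma<1$ and $s\ge d$. There is $K=K(d,\gamma,s)$ such that $[f^K]=[f^{K+1}]$ in $\HH_\gamma$ for every zero-free $f\in\Mult(\HH_\gamma)$ that is cyclic in $\HH_s$.
\end{lemma}
\begin{proof}
Suppose first that $\gamma>0$. Choose an integer $m\ge s/(1-\gamma)$ and put $K=4n+2nm$. Let $J=[f^{K+1}]$, $b=(K+1)b_0$, and $u=f^{4n}$, and let $\eta$ and $\Omega$ be as in Theorem \ref{rep}. By Lemma \ref{distance}, $|f|^{2n}\eta^2\ell^\gamma\lesssim E_f$. In particular
\begin{equation}\label{onOmega}
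|f|^{2n}\lesssim\ell^{-\gamma}E_f\qquad\text{on }\Omega.
\end{equation}
The first condition in \eqref{hyp} now follows from \eqref{layer2}, and the second from Lemma \ref{energy}.

Let $v$ be given by Theorem \ref{rep}. Fix $g\perp J$, and let $\mu$ be the corresponding measure. Then
\begin{equation}\label{annih}
\int f^{2nm+1}h\,d\mu=\la vf^{K+1}h,g\ra=0
\end{equation}
for all polynomials $h$. By bounded convergence, the integral vanishes for all $h\in H^\infty$.

Put $\beta=(1+\gamma)/2$ and
$$W(w)=1+\int(1-\la w,\zeta\ra)^{-\beta}d\nu_f(\zeta).$$
Since $\beta<1$, we have $\re W\ge1$ and
$$|W(w)|\gtrsim\int|1-\la w,\zeta\ra|^{-\beta}d\nu_f(\zeta)\gtrsim\ell(w)^{-\beta}E_f(w).$$
With \eqref{onOmega} this gives $|f^{2n}/W|^m\lesssim\ell^{m(1-\gamma)/2}\le\ell^{s/2}$ on $\Omega$. Every $h\in\HH_s$ satisfies $|h|\le\|h\|_{\HH_s}\ell^{-s/2}$. Hence
$$h\mapsto\int h\,(f^{2n}/W)^m\,d\mu$$
is a bounded functional on $\HH_s$. By \eqref{annih} it vanishes on the polynomial multiples of $f$, so it is zero. Apply it to the bounded function $h=(W/(1+\varepsilon W))^m$ and let $\varepsilon\to0$. We obtain
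$$\la vf^K,g\ra=\int f^{2nm}d\mu=0.$$
Thus $vf^K\in J$. Since $v$ is cyclic, $f^K\in J$.

For $\gamma=0$ we use a variant of the embeddings in \cite{APRSS1}. Define $\pi:\mathbb B_{d+1}\to\Bd$ by $\pi(z_0,z)=2z_0z$. If $x$ is a monomial of degree $k$, then
$$\|x\circ\pi\|^2_{H^2_{d+1}}=\frac{4^k(k!)^2}{(2k)!}\|x\|^2_{H^2_d}\approx(k+1)^{1/2}\|x\|^2_{H^2_d}.$$
So for $t\ge0$, composition with $\pi$ maps $\HH_t(\Bd)$ isomorphically into $\HH_{t+1/2}(\mathbb B_{d+1})$.

It follows that all powers of $\tilde f=f\circ\pi$ lie in $\HH_{1/2}(\mathbb B_{d+1})$, and that $\tilde f$ is cyclic in $\HH_{s+1}(\mathbb B_{d+1})$. After scaling, write $\tilde f=\varphi/(1-\psi)$ as in Theorem \ref{factor}. By Lemma \ref{reduce} the case already proved applies to $\varphi$, with $K=K(d+1,\frac12,s+1)$. By Lemma \ref{known}(b) we get $[\tilde f^K]=[\tilde f^{K+1}]$. So there are polynomials $p_j$ with $p_j\tilde f^{K+1}\to\tilde f^K$. Averaging over the rotations $(z_0,z)\mapsto(e^{it}z_0,e^{-it}z)$, we may assume that $p_j=q_j\circ\pi$ for polynomials $q_j$. Then $q_jf^{K+1}\to f^K$ in $\HH_0$.
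\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
Lemma \ref{easy} gives (3)$\Rightarrow$(1)$\Rightarrow$(2), and Lemma \ref{key} gives (2)$\Rightarrow$(3). Lemmas \ref{easy}(b) and \ref{key} give (1)$\Rightarrow$(4) with $K=K(d,\gamma,d+1)$. The implication (4)$\Rightarrow$(3) is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{reduce} we may assume that $f=\varphi$ is a contractive multiplier. Then (2) and (3) are equivalent by Theorem \ref{powers}, and (1) implies (2) by Lemmas \ref{easy}(a) and \ref{log}.

Assume (2), and let $\varphi_m=v_0^N\varphi^{1/m}$ be as in Lemma \ref{semigroup}. The cyclic multiplier $v_0$ is outer, so $\varphi_m$ is an outer multiplier. By Theorem \ref{powers}, $[\varphi_m^K]=[\varphi_m^{K+1}]$ with $K$ independent of $m$. Hence $[\varphi_m^K]=[\varphi_m^m]\subseteq[\varphi]$ for all $m\ge K$. By Lemma \ref{semigroup}, $\varphi$ is cyclic.
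\end{proof}

\begin{proof}[Proof of Corollary \ref{iter}]
By Theorem \ref{main} and induction, it is enough to show that an analytic $F$ with $\re F>0$ belongs to $N^+(\HH)$ if and only if $\log(1+F)$ does. One direction is Lemma \ref{known}(g). If $F=u/v$ with $v$ cyclic, then $|u+v|\ge|v|$, so $u+v$ is cyclic by Lemma \ref{known}(d). Lemma \ref{log} then gives $\log(u+v)-\log v\in N^+(\HH)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DA}]
Here $\HH=H^2_d$. We may assume that $\|f\|\le1$, and we write $f=\varphi/(1-\psi)$ as in Theorem \ref{factor}. If $f$ is cyclic, then $\log f\in N^+(\HH)$ by Lemma \ref{log}. Lemma \ref{known}(c) gives multipliers $h_j'$ with $h_j'\varphi\to1$ boundedly, and we take $h_j=(1-\psi)h_j'$.

For the converse, let $J=[f]=[\varphi]$. By Lemma \ref{reduce}, $\log\varphi\in N^+(\HH)$. So by Lemma \ref{semigroup} it suffices to show that $\varphi_m^{2n+1}\in J$ for every $m$. Fix $m$ and put $\alpha=4nm$.

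The sequence $c_k=(\log(k+e))^{-\alpha}$ is logarithmically convex. By Kaluza's lemma \cite[Lemma 7.38]{AM}, $\sum c_kt^k=1/(1-\sum_{k\ge1}b_kt^k)$ with $b_k\ge0$ and $\sum b_k\le1$. Thus $\sum c_k\la z,w\ra^k$ is a complete Pick kernel, and by \eqref{logsmooth} its space $\mathcal K$ contains $f$. Since $(1-\sum b_kt^k)/(1-t)$ has nonnegative coefficients, contractive multipliers of $\mathcal K$ are contractive on $H^2_d$. Theorem \ref{factor}, applied in $\mathcal K$, therefore yields a contractive multiplier $\psi'\neq1$ of $H^2_d$ such that $f'=(1-\psi')f$ belongs to both $\mathcal K$ and $\Mult(H^2_d)$.

Integration in polar coordinates gives $\int(\log(e/\ell))^\alpha d\nu_{f'}\lesssim\|f'\|^2_{\mathcal K}$. So \eqref{layer2} implies
$$\int_{A_j}E_{f'}\,d\lambda\lesssim j^{-\alpha}.$$
Let $b=mb_0$, and let $\eta$ and $\Omega$ be as in Theorem \ref{rep}. Both $\varphi_m^m$ and $(f')^m$ lie in $J$. Hence Lemma \ref{distance} gives
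\begin{equation}\label{two}
\int_{A_j}|\varphi_m|^{2n}\eta^2\ell\,d\lambda\lesssim1,\qquad\int_{A_j}|f'|^{2n}\eta^2\ell\,d\lambda\lesssim j^{-\alpha}.
\end{equation}

Put $u=(1-\psi')\varphi_m^{2n+1}$. The first condition in \eqref{hyp} follows from \eqref{two}. Since $|\varphi|\le2|f|$, we have $|u|\lesssim|f'|^{1/m}|\varphi_m|^{2n}$. Apply H\"older's inequality with exponent $2nm$ for the measure $|\varphi_m|^{2n}\ell\,d\lambda$ on $\Omega\cap A_j$. By \eqref{two},
$$\int_{\Omega\cap A_j}|u|\,\ell\,d\lambda\lesssim j^{-\alpha/(2nm)}=j^{-2}.$$
So the second condition in \eqref{hyp} holds as well.

Let $v$ be given by Theorem \ref{rep}, let $g\perp J$, and let $\mu$ be the corresponding measure. Then $\int\varphi h\,d\mu=0$ for polynomials $h$, and hence for all $h\in H^\infty$. With $h=h_j/(1-r\psi)$, $0<r<1$, this reads
$$\int\frac{1-\psi}{1-r\psi}\,h_jf\,d\mu=0.$$
Let $j\to\infty$ and then $r\to1$. We get $\la vu,g\ra=\int d\mu=0$, so $vu\in J$. Since $v$ and $1-\psi'$ are cyclic, $\varphi_m^{2n+1}\in J$.
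\end{proof}

\section{Examples and the endpoint}\label{examples}
Condition (3) of Theorem \ref{main} is often easy to check. Suppose that $f\in\HH_\gamma$ and $|f|\ge c\,\ell^t$ for some $c,t>0$. By dominated convergence, $f(z)/f(rz)\to1$ in $\HH_{d+1+2t}$ as $r\to1$, so $f$ is cyclic in that space. For $\gamma<1$, such an $f$ is therefore cyclic in $\HH_\gamma$ exactly when $\log f\in N^+(\HH_\gamma)$. Functions with bounded argument satisfy a lower bound of this kind, by the Schwarz lemma on slices. So for these spaces Theorem \ref{main} and Corollary \ref{iter} contain Theorem 1.1 of \cite{APRSS2}.

Outerness cannot be omitted. For large $k$ the function
$$f(z)=(1-z_1)^k\exp\Bigl(-\frac{1+z_1}{1-z_1}\Bigr)$$
is a multiplier of $\HH_\gamma$. Since $1-z_1$ is cyclic, $\log f\in N^+(\HH_\gamma)$. The discs $\Delta(\zeta)=(r\zeta,0,\dots,0)$ show that $f$ is not outer.

The restriction $\gamma<1$ was used twice, in Lemma \ref{energy} and in the construction of $W$. Both times we needed that $(1-\la z,w\ra)^{-\beta}$ takes values in a sector of opening less than $\pi$ when $\beta<1$. Theorems \ref{main} and \ref{powers} do fail as stated for $\gamma=1$. Following \cite{DR}, let $S$ be a nonconstant singular inner function that is cyclic in the Bergman space of the disc, and put $f(z)=S(z_1)$. Then $f$ is a multiplier of $H^2_d$ and is cyclic in $\HH_{d+1}$. Also $\log f=-(1+\psi)/(1-\psi)$ for a contractive multiplier $\psi$, so $\log f\in N^+(H^2_d)$. But $f$ is not outer, and hence it is not cyclic in $H^2_d$. In Theorem \ref{DA}, hypothesis \eqref{logsmooth} takes the place of Lemma \ref{energy}, and the bounded approximants take the place of $W$. We make no claim about sufficiency when \eqref{logsmooth} fails.

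\begin{thebibliography}{99}
\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Pick interpolation and Hilbert function spaces}, Amer. Math. Soc., 2002.
\bibitem{AHMR1} A. Aleman, M. Hartz, J. E. McCarthy, and S. Richter, \emph{The Smirnov class for spaces with the complete Pick property}, J. Lond. Math. Soc. 96 (2017).
\bibitem{AHMR2} A. Aleman, M. Hartz, J. E. McCarthy, and S. Richter, \emph{Factorizations induced by complete Nevanlinna-Pick factors}, Adv. Math. 335 (2018).
\bibitem{AHMR3} A. Aleman, M. Hartz, J. E. McCarthy, and S. Richter, \emph{The common range of co-analytic Toeplitz operators on the Drury-Arveson space}, J. Anal. Math. 150 (2023).
\bibitem{APRSS1} A. Aleman, K.-M. Perfekt, S. Richter, C. Sundberg, and J. Sunkes, \emph{Cyclicity in the Drury-Arveson space and other weighted Besov spaces}, arXiv:2301.04994.
\bibitem{APRSS2} A. Aleman, K.-M. Perfekt, S. Richter, C. Sundberg, and J. Sunkes, \emph{Cyclicity and iterated logarithms in the Drury-Arveson space}, arXiv:2301.10091.
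\bibitem{AR} A. Aleman and S. Richter, \emph{Cyclicity and iterated logarithms in the Dirichlet space}, arXiv:2409.20298.
\bibitem{And} M. Andersson, \emph{Integral representation with weights I}, Math. Ann. 326 (2003).
\bibitem{Ber} B. Berndtsson, \emph{A formula for interpolation and division in $\C^n$}, Math. Ann. 263 (1983).
\bibitem{BA} B. Berndtsson and M. Andersson, \emph{Henkin-Ramirez formulas with weight factors}, Ann. Inst. Fourier 32 (1982).
\bibitem{BL} B. Berndtsson and L. Lempert, \emph{A proof of the Ohsawa-Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan 68 (2016).
\bibitem{Blo} Z. B{\l}ocki, \emph{Suita conjecture and the Ohsawa-Takegoshi extension theorem}, Invent. Math. 193 (2013).
\bibitem{BS} L. Brown and A. L. Shields, \emph{Cyclic vectors in the Dirichlet space}, Trans. Amer. Math. Soc. 285 (1984).
\bibitem{CH} N. Chalmoukis and M. Hartz, \emph{Potential theory and boundary behavior in the Drury-Arveson space}, arXiv:2410.07773.
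\bibitem{CFG} B. Chen, X. Fang, and F. Guo, \emph{The Brown-Shields conjecture: two approximation theorems and a counterexample}, arXiv:2611.16997.
\bibitem{DR} A. Datta and S. Richter, \emph{Cyclicity via weak$^*$ sequential cyclicity in radially weighted Besov spaces}, arXiv:2605.03692.
\bibitem{GZ} Q. Guan and X. Zhou, \emph{A solution of an $L^2$ extension problem with an optimal estimate and applications}, Ann. of Math. 181 (2015).
\bibitem{Mal} B. Malman, \emph{Polar Carleson zero set preventing Dirichlet cyclicity}, arXiv:2611.32235.
\bibitem{Pol} E. A. Poletsky, \emph{Plurisubharmonic functions as solutions of variational problems}, Proc. Sympos. Pure Math. 52, Part 1 (1991).
\bibitem{RS} S. Richter and C. Sundberg, \emph{Multipliers and invariant subspaces in the Dirichlet space}, J. Operator Theory 28 (1992).
\bibitem{Rud} W. Rudin, \emph{Function theory in the unit ball of $\C^n$}, Springer, 1980.
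\bibitem{Sam} J. Sampat, \emph{Complete characterization of cyclic polynomials on polyballs}, arXiv:2611.37886.
\end{thebibliography}
\end{document}
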